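\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\title{The number of real roots \\ of a sparse polynomial on a line in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{obse}[teor]{Remark}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{defi}[teor]{Definition}

\newenvironment{demo}[1][]{{\bf Proof#1: }}{\hfill $\Box$}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\maketitle

\begin{abstract}
A real polynomial with $t$ terms has $O(t)$ isolated roots on any line in the plane. We show that this is false in dimension three: there can be $\Omega(t\,\alpha(t))$ of them, where $\alpha$ is the inverse Ackermann function. On the other hand, we prove a linear bound in every dimension $n$ when the exponents are weakly separated. This bound, $(n+1)(2t-2)+n$, is asymptotically sharp as $n$ and $t$ grow. The dependence on $t$ remains linear if a bounded number of arbitrary terms is added.
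\end{abstract}

\bigskip

\section{Introduction}

By Descartes' rule of signs, a real univariate polynomial with $t$ terms has fewer than $t$ positive roots, whatever its degree. Khovanskii \cite{Kho91} proved that bounds independent of the degree also exist for systems of equations, but his bounds are exponential in the number of terms. Kushnirenko had proposed the much smaller bound $(t_1-1)\cdots(t_n-1)$ for the non-degenerate positive solutions of $n$ equations with $t_1,\dots,t_n$ terms. Haas \cite{Haas02} refuted it with two trinomials that have five such solutions.

\bigskip

The simplest systems beyond Descartes' rule are those in which all equations but one are linear, so that a polynomial with $t$ terms is restricted to a line in $\R^n$. For $n=2$, Avenda\~no \cite{Ave09} proved that the restriction is zero or has at most $6t-4$ distinct real roots, and Bihan and El Hilany \cite{BE} lowered this to $6t-7$. For $t=2$ and any $n$ the problem is that of systems supported on a circuit, treated by Bihan and Dickenstein \cite{BD17}. For general $n$ and $t$, Koiran, Portier and Tavenas \cite{KPT15} obtained the bound $O(nt^3)$ by means of Wronskians. These results leave open whether the linear dependence on $t$ persists for $n\geqslant 3$.

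\bigskip

We show that it does not, and that it is restored by a combinatorial condition on the exponents. After absorbing constant coordinates and merging proportional ones, we may parametrize the line as
$$x\longmapsto (x-p_1,\dots,x-p_n),\qquad p_1<\dots<p_n .$$
For $a\in\mathbb{N}_0^n$ put $\widehat a=(a_1,\dots,a_n,-a_1-\dots-a_n)$. We call a set of exponents \emph{weakly separated} if, for any two of its elements $a$ and $b$, the vector $\widehat a-\widehat b$ has at most two changes of sign, zeros being ignored. This is a version for multisets of a notion of Leclerc and Zelevinsky \cite{LZ98}. The $n+1$ components of $\R\setminus\{p_1,\dots,p_n\}$ will be called \emph{gaps}.

\begin{teor}\label{main}
Let $f\in\R[y_1,\dots,y_n]$ have $t$ terms with weakly separated exponents, and suppose that $g(x)=f(x-p_1,\dots,x-p_n)$ is not zero. Then $g$ has at most $2t-2$ roots in each gap, counted with multiplicities. In particular, it has at most $(n+1)(2t-2)+n$ distinct real roots.
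\end{teor}

For $n=2$ every set of exponents is weakly separated, and we recover the bound $6t-4$. For larger $n$ the hypothesis covers sums of powers $(x-p_j)^e$, which Garc\'ia-Marco and Koiran \cite{GK17} studied through Birkhoff interpolation. It also covers sums of products of consecutive factors $(x-p_j)(x-p_{j+1})\cdots(x-p_k)$. Thus a non-zero linear combination of $t$ binomial coefficients $\binom{x+a_i}{k_i}$, with $a_i\in\mathbb{Z}$, has at most $2t-2$ roots strictly between two consecutive integers.

The bound is close to optimal. The polynomial $\prod_{k=1}^{t-1}\big((y_1\cdots y_n)^2-k\varepsilon\big)$ satisfies the hypothesis, and for small $\varepsilon>0$ it has $2n(t-1)$ real roots on the line.

\bigskip

For arbitrary exponents we obtain a bound in terms of the number of terms that must be removed to reach weak separation.

\begin{teor}\label{almost}
Let $f$ have $t$ terms, and suppose that its exponents become weakly separated when $c$ of them are removed. If $g(x)=f(x-p_1,\dots,x-p_n)$ is not zero, then it has at most $(n-1)c(c+1)\,t+2t-2$ distinct roots in each gap.
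\end{teor}

Without any condition on the exponents there is no linear bound.

\begin{teor}\label{lower}
There is a constant $\kappa>0$ such that, for all large $t$, some $f\in\R[y_1,y_2,y_3]$ with at most $t$ terms has at least $\kappa\,t\,\alpha(t)$ simple roots on some line, all of them in the positive orthant.
\end{teor}

Hence the maximal number of isolated roots on a line in $\R^n$ is $O(t)$ if and only if $n\leqslant 2$. The line in Theorem \ref{lower} is cut out by two linear trinomials. So Kushnirenko's bound, here $4(t-1)$, fails by an unbounded factor even when all equations but one are linear. We do not determine the exact order of growth for arbitrary exponents when $n\geqslant3$.

\bigskip

The upper bounds use the method of \cite{Ave09}: one adds the terms one at a time, at a cost of two changes of sign each, and in between one applies only operations that create no changes of sign. In \cite{Ave09} that operation is multiplication by $x+1$. Here we sweep across the planar tiling that Oh, Postnikov and Speyer \cite{OPS15} attach to a weakly separated family. Planarity is also behind the recent linear bound for sums of square roots of non-negative quadratics \cite{BKLNZ}. The lower bound turns the segments of Wiernik and Sharir \cite{WS88} into monomials, in the spirit of Viro's patchworking.

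\section{Proof of Theorem \ref{main}}

\begin{defi}
For a non-zero finite real sequence $w$, let $V(w)$ be its number of changes of sign, zeros being ignored. As in \cite{Ave09}, let $V(0)=-2$. For a polynomial $h$, let $V(h)$ refer to its sequence of coefficients.
\end{defi}

\begin{obse}\label{ops}
Changing one entry of a sequence increases $V$ by at most $2$. If $\lambda,\mu\geqslant0$, then replacing three consecutive entries $u,v,w$ by the two entries $u+\lambda v,\ w+\mu v$ does not increase $V$. Indeed, neither splitting $v$ into $\lambda v,\mu v$ nor replacing two adjacent entries by their sum increases it.
\end{obse}

Let $m\geqslant 3$ and $1\leqslant k\leqslant m-1$. A family of $k$-subsets of $\{1,\dots,m\}$ is \emph{weakly separated} if it has no members $S,S'$ with $a,c\in S\setminus S'$ and $b,d\in S'\setminus S$ for some $a<b<c<d$. To a subset $S$ we attach the point
$$v_S=\sum_{s\in S}(s,s^2)\in\R^2 .$$
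We use the following theorem. Parts (a) and (b) describe a triangulated plabic tiling \cite[\S\S 9, 11]{OPS15}. Part (c) comes from Galashin's realization of such a tiling as a section of a zonotopal tiling \cite{Gal18}, in which the unions below label vertices of the next section.

\begin{teor}\label{tiling}
{\bf (Oh--Postnikov--Speyer, Galashin)} Let $\mathcal F$ be a weakly separated family of $k$-subsets. There are a family $\mathcal C\supseteq\mathcal F$ of $k$-subsets and a triangulation of a plane polygon such that $S\mapsto v_S$ is a bijection from $\mathcal C$ onto the set of vertices, and:
\begin{itemize}
\item[(a)] The boundary vertices, in cyclic order, are the sets $\{i,i+1,\dots,i+k-1\}$ modulo $m$, for $i=1,\dots,m$.
\item[(b)] Every triangle is either \emph{white}, with vertices $K\cup\{a\}$, $K\cup\{b\}$, $K\cup\{c\}$ for a $(k-1)$-set $K$, or \emph{black}, with vertices $L\setminus\{a\}$, $L\setminus\{b\}$, $L\setminus\{c\}$ for a $(k+1)$-set $L$.
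\item[(c)] The unions $S\cup S'$, where $S$ and $S'$ are joined by an edge, form a weakly separated family of $(k+1)$-subsets.
\end{itemize}
\end{teor}

A white triangle is a translate of a triangle inscribed in the parabola $\{(s,s^2)\}$, and a black triangle is a point reflection of one. So no edge is vertical. The vertex with the middle abscissa lies below the opposite side in a white triangle, and above it in a black one.

Put
$$U_j=\{1,\dots,k-j\}\cup\{m-j+1,\dots,m\},\qquad 0\leqslant j\leqslant k.$$
By a \emph{path} we mean a chain of edges from $U_0$ to $U_k$ along which the abscissa increases. By (a), the boundary of the polygon consists of two paths. One is $U_0,U_1,\dots,U_k$ and starts with slope $m+k$. The other starts with the smaller slope $k+2$. They are therefore the \emph{upper} and the \emph{lower} path, respectively.

\begin{lema}\label{sweep}
One can pass from the lower path to the upper path by moves of two kinds:
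\begin{itemize}
\item replace the lower side of a black triangle by its two upper sides;
\item replace the two lower sides of a white triangle by its upper side.
\end{itemize}
Every vertex lies on one of the paths met in the process.
\end{lema}
\begin{demo}
Let $\pi$ be a path other than the upper one. Each edge of $\pi$ that is not in the upper path has a triangle immediately above it. If one of these triangles is black, the first move applies.

Suppose that they are all white. Each of these edges is then the left or the right lower side of its triangle. The middle vertex of a white triangle is not on the upper path, since the points just above it are interior to the triangle. The first edge of $\pi$ that is not in the upper path starts on the upper path, so it is a left side. A left side ends off the upper path, so it is followed by another edge that is not in the upper path. Hence some left side is followed by a right side. Their triangles have the same middle vertex, so their interiors meet and they coincide. The second move applies.

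Each move puts one more triangle below the path. So the process ends at the upper path, after crossing every triangle.
\end{demo}

\bigskip

Given real numbers $\eta_1\leqslant\dots\leqslant\eta_m$, we write
$$\ell_s=1-\eta_s+\eta_sx,\qquad P_S=\prod_{s\in S}\ell_s .$$

\begin{lema}\label{horner}
Let $S_1,\dots,S_t$ be weakly separated $k$-subsets and let $c_1,\dots,c_t\in\R$. Then $\sum_i c_iP_{S_i}=\sum_{j=0}^k w_jP_{U_j}$ for a sequence $w$ with $V(w)\leqslant 2t-2$.
\end{lema}
\begin{demo}
We follow the moves of Lemma \ref{sweep}, keeping a real weight $w_S$ at each vertex $S$ of the current path. A vertex enters the path with weight $0$. The first time that $S_i$ is on the path, we add $c_i$ to its weight.

A move of the second kind deletes a vertex $K\cup\{b\}$ lying between $K\cup\{a\}$ and $K\cup\{c\}$, with $a<b<c$. Since $\eta_a\leqslant\eta_b\leqslant\eta_c$, we have $\ell_b=\lambda\ell_a+\mu\ell_c$ with $\lambda,\mu\geqslant0$. Thus
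$$P_{K\cup\{b\}}=\lambda P_{K\cup\{a\}}+\mu P_{K\cup\{c\}} .$$
We add $\lambda$ and $\mu$ times the weight of the deleted vertex to the weights of its left and right neighbours. This leaves $\sum_S w_SP_S$ unchanged.

On the upper path this sum equals $\sum_i c_iP_{S_i}$. By Remark \ref{ops}, the value of $V$ on the sequence of weights starts at $-2$, grows by at most $2$ when some $c_i$ is added, and never grows otherwise.
\end{demo}

\bigskip

For Theorem \ref{almost} we will need polynomial coefficients in place of the constants $c_i$. The next lemma allows this.

\begin{lema}\label{lift}
Let $\mathcal F$ be a weakly separated family of $k$-subsets, with $1\leqslant k\leqslant m-2$. There is a weakly separated family of $(k+1)$-subsets that includes two different supersets of every $S\in\mathcal F$.
\end{lema}
\begin{demo}
Take the family in Theorem \ref{tiling}(c). If $S$ is a boundary vertex, its two boundary edges give different unions, because $k\leqslant m-2$. Let $S$ be an interior vertex, and suppose that all its edges give the same union $L$. Then $v_S$ and its neighbours all have the form $v_L-(s,s^2)$, so they are in strictly convex position. This is impossible, since an interior vertex lies in the convex hull of its neighbours.
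\end{demo}

\begin{prop}\label{variation}
Let $0=\theta_0<\theta_1<\dots<\theta_n=1$. Let $\beta_1,\dots,\beta_t\in\mathbb{N}_0^{n+1}$ have the same sum of coordinates $D\geqslant1$, and suppose that $V(\beta_i-\beta_{i'})\leqslant2$ for all $i,i'$. Let $q_1,\dots,q_t\in\R[x]$ have degree at most $\delta$. Then
$$h=\sum_{i=1}^t q_i(x)\prod_{j=0}^n(1-\theta_j+\theta_jx)^{\beta_{ij}}$$
satisfies $V(h)\leqslant 2t(\delta+1)-2$.
\end{prop}
\begin{demo}
Let $m=(n+1)(D+\delta+2)$. Cut $\{1,\dots,m\}$ into consecutive blocks of equal size, numbered from $0$ to $n$. Let $S_i$ consist of the first $\beta_{ij}$ elements of block $j$, for every $j$.

The set $S_i\setminus S_{i'}$ meets only blocks in which $\beta_i-\beta_{i'}$ is positive, and $S_{i'}\setminus S_i$ meets only blocks in which it is negative. Four alternating elements would therefore give three changes of sign. So the $S_i$ are weakly separated.

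For $\varepsilon>0$, put $\eta_s=\theta_j+\varepsilon s$ when $s$ is in block $j$, and let $h_\varepsilon=\sum_iq_iP_{S_i}$. Any two of the $\ell_s$ form a basis of the polynomials of degree at most $1$. Hence, for different $a,b\notin S$ and $r\geqslant1$,
$$P_S\,\R[x]_{\leqslant r}=P_{S\cup\{a\}}\,\R[x]_{\leqslant r-1}+P_{S\cup\{b\}}\,\R[x]_{\leqslant r-1}.$$
Apply Lemma \ref{lift} $\delta$ times. We get a weakly separated family $\mathcal G$ of $(D+\delta)$-subsets such that, for each $i$, the $P_T$ with $T\in\mathcal G$ and $T\supseteq S_i$ span $P_{S_i}\R[x]_{\leqslant\delta}$. This space has dimension $\delta+1$. So $h_\varepsilon$ is a linear combination of at most $t(\delta+1)$ of the $P_T$ with $T\in\mathcal G$.

Lemma \ref{horner}, with $k=D+\delta$, gives $h_\varepsilon=\sum_jw_j(\varepsilon)P_{U_j}$ with $V(w(\varepsilon))\leqslant2t(\delta+1)-2$. As $\varepsilon\to0$ we have $h_\varepsilon\to h$. We also have $P_{U_j}\to x^j$, since $U_j$ has $j$ elements in the last block and all the others in the first. Thus $w(\varepsilon)$ tends to the sequence of coefficients of $h$, and $V(h)\leqslant V(w(\varepsilon))$ for small $\varepsilon$.
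\end{demo}

\begin{prop}\label{gap}
Let $a_1,\dots,a_t\in\mathbb{N}_0^n$ be weakly separated, and let $q_1,\dots,q_t\in\R[x]$ have degree at most $\delta$. If $g=\sum_iq_i\prod_j(x-p_j)^{a_{ij}}$ is not zero, then it has at most $2t(\delta+1)-2$ roots in each gap, counted with multiplicities.
\end{prop}
\begin{demo}
Choose $D\geqslant1$ with $D\geqslant\sum_ja_{ij}$ for all $i$, and homogenize $g$ in degree $D+\delta$. The $i$-th summand is then a form of degree $\delta$ times a product of powers of the linear forms that vanish at $p_1,\dots,p_n,\infty$. The vector of these powers is $\widehat a_i+(0,\dots,0,D)$.

A gap is an arc of the real projective line between two consecutive points of this list. Take a real projective substitution that carries $(0,\infty)$ onto it. Up to non-zero constants, the $n+1$ linear forms become $1-\theta_j+\theta_jx$ with $0=\theta_0<\dots<\theta_n=1$. Their order changes only by a rotation and possibly a reversal. These operations preserve the absence of four entries with alternating signs. Proposition \ref{variation} therefore applies to the transformed polynomial $h$.

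The roots of $g$ in the gap correspond, with their multiplicities, to the positive roots of $h$. By Descartes' rule there are at most $V(h)$ of them.
\end{demo}

\bigskip

\begin{demo}[ of Theorem \ref{main}]
Take $\delta=0$ in Proposition \ref{gap}. For the total count, add up the $n+1$ gaps and the $n$ points $p_j$.
\end{demo}

\section{Adding arbitrary terms}

Fix a gap, and write $Z(h)$ for the number of distinct zeros of $h$ in it. We use the following consequence of an inequality of \cite{KPT15}, which goes back to Voorhoeve and van der Poorten \cite{VP75}. Let $e_1,\dots,e_r$ be linearly independent real analytic functions on an interval, and let $W_k$ be the Wronskian of $e_1,\dots,e_k$. Then
\begin{equation}\label{kpt}
Z(e_1+\dots+e_r)\leqslant r-1+Z(W_r)+2\sum_{k<r}Z(W_k).
\end{equation}

\begin{demo}[ of Theorem \ref{almost}]
By Theorem \ref{main} we may assume that $1\leqslant c\leqslant t$. Put $\Pi=\prod_j(x-p_j)$ and $\delta=(n-1)\binom{c+1}{2}$. We have to show that $Z(g)\leqslant 2t(\delta+1)-2$.

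Call a \emph{term} any non-zero constant multiple of a product $\prod_j(x-p_j)^{a_j}$. By induction on $s$, the $s$-th derivative of a term $e$ is $e\,\Pi^{-s}$ times a polynomial of degree at most $s(n-1)$. So, for terms $e_1,\dots,e_k$ with $k\leqslant c+1$,
\begin{equation}\label{wr}
W(e_1,\dots,e_k)=e_1\cdots e_k\,\Pi^{-\binom k2}\,q,\qquad q\in\R[x],\quad\deg q\leqslant\delta .
\end{equation}

Let $g_0$ be the sum of the $t-c$ weakly separated terms of $g$, and let $E$ be the span of the other $c$ terms. If $g_0\in E$, then $g$ is a sum of $r\leqslant c$ linearly independent terms. By \eqref{kpt} and \eqref{wr},
$$Z(g)\leqslant c-1+(2c-1)\delta\leqslant 2t(\delta+1)-2 .$$

Otherwise $g=e_1+\dots+e_r+g_0$ with $0\leqslant r\leqslant c$, where the $e_k$ are terms and $e_1,\dots,e_r,g_0$ are linearly independent. Their Wronskian is not zero. Expand it by linearity in $g_0$ and apply \eqref{wr}. Up to a factor with no zeros in the gap, the result is a polynomial as in Proposition \ref{gap}, with $t-c$ summands. Now \eqref{kpt} gives
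$$Z(g)\leqslant c+2c\delta+2(t-c)(\delta+1)-2\leqslant 2t(\delta+1)-2,$$
as required.
\end{demo}

\section{Lines in three-space}

\begin{teor}\label{ws}
{\bf (Wiernik--Sharir \cite{WS88})} There are families of $t$ non-vertical segments in the plane whose upper envelope passes from one segment to another $\Omega(t\,\alpha(t))$ times.
\end{teor}

We imitate each segment by a monomial. One exponent gives the slope, and the other two place the endpoints.

\bigskip

\begin{demo}[ of Theorem \ref{lower}]
Write the segments of Theorem \ref{ws} as the graphs of $u\mapsto\sigma_iu+\gamma_i$ on $[l_i,r_i]$. There are abscissae $u_1<\dots<u_N$, with $N=\Omega(t\,\alpha(t))$, that have the following properties. None of them is an endpoint $l_i$ or $r_i$. Over $u_k$ there is a unique highest segment, of index $i(k)$. Finally, $i(k)\neq i(k+1)$ for all $k<N$.

These are finitely many strict inequalities, so we may take the slopes $\sigma_i$ rational. After a vertical dilation they are integers.

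If signs $s_1,\dots,s_t\in\{\pm1\}$ are chosen independently and uniformly, the expected number of $k$ with $s_{i(k)}\neq s_{i(k+1)}$ is $(N-1)/2$. Fix signs for which there are at least that many.

For $L>0$ and $R>1$, put $b_i=\lfloor Re^{-Lr_i}\rfloor$, $b_i'=\lfloor Re^{Ll_i}\rfloor$ and
$$F_i(x)=s_i\,e^{L\gamma_i}\,x^{\sigma_i}\Big(\frac{R}{x+R}\Big)^{b_i}\Big(\frac{x}{x+1/R}\Big)^{b_i'} .$$
This is a Laurent monomial in $x+R$, $x+1/R$ and $x$. For fixed $L$ and $u$,
$$\lim_{R\to\infty}\frac1L\log\big|F_i(e^{Lu})\big|=\sigma_iu+\gamma_i-\frac{e^{L(u-r_i)}+e^{L(l_i-u)}}{L}.$$
As $L\to\infty$, the right-hand side tends to $\sigma_iu+\gamma_i$ if $l_i<u<r_i$, and to $-\infty$ if $u\notin[l_i,r_i]$. So we can choose first $L$ and then $R$ so large that
$$|F_{i(k)}(x_k)|>\sum_{i\neq i(k)}|F_i(x_k)|\qquad\text{at } x_k=e^{Lu_k},\quad k=1,\dots,N .$$
Then $F=\sum_iF_i$ has the sign $s_{i(k)}$ at $x_k$. Hence it has at least $(N-1)/2$ positive roots.

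The rational function $F/F_1$ has finitely many critical values. So for a suitable small $\varepsilon$, the function $F+\varepsilon F_1$ has the same signs at the $x_k$ and only simple positive roots. Multiply it by a high power of $(x+R)(x+1/R)x$. The result is $f(x+R,\,x+1/R,\,x)$ for a polynomial $f$ with at most $t$ terms. At each of its positive roots, all three coordinates are positive.
\end{demo}

\end{document}
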